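# Long-lived quasinormal modes of magnetized black holes from the exact wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all scalar quasinormal modes below the lowest Melvin frequency $\omega_c$ for the Ernst black hole and its dilatonic generalization with $a^2<3$, without truncating the non-separable wave equation. For small $BM$ and azimuthal number $m\neq0$, we prove that the modes form two infinite series accumulating at $\omega_c$. They are the levels of a one-dimensional hydrogen atom stretched along the field. Frequencies and damping rates are obtained with explicit coefficients, uniformly in the overtone number. The fundamental mode has $M|\mathrm{Im}\,\omega|\propto(BM)^{2|m|+4}\ln(1/BM)$. This differs both from the effective mass approximation and from the law $(BM)^{2|m|+3}$ previously inferred from numerical data. In $D\ge6$ dimensions these modes are shown to be absent.

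---

Accreting black holes are surrounded by magnetic fields. The simplest exact model of such a system is the Ernst solution [1], a Schwarzschild black hole in Melvin's magnetic universe. However weak the field $B$ is, it changes the geometry at distances of order $1/B$, and with it the boundary conditions that select the quasinormal modes.

Konoplya and Fontana [2] kept the terms of order $B^2$ in the scalar wave equation and found the spectrum of a field of mass $2Bm$ (see also [3]). This separable model underlies much later work, including recent calculations of quasibound states [4]. Brito, Cardoso and Pani [5] kept the exact metric and solved a truncated system of coupled multipoles numerically. They found that the frequencies of [2] describe the early ringdown, while the late signal consists of long-lived modes with $\mathrm{Re}\,\omega\sim B$. Their fit $M|\mathrm{Im}\,\omega|\sim(BM)^{2\ell+3}$ was explained by a small absorber in a box, and this picture has since been applied to charged fields [6]. We know of no analytic determination of these modes.

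Here we find them analytically, with proofs. The Melvin universe is a waveguide, open along its axis, and only the gravity of the black hole holds a wave in that direction. The problem therefore resembles hydrogen in a very strong magnetic field. From that subject we borrow the truncated Coulomb model and its digamma equation [7], and the projection on the lowest transverse level [8]. What has to be added is the horizon, the relativistic terms, and estimates that hold for all overtones at once.

The dilatonic Ernst metric, in the conventions of [2], is

$$ds^2=\Lambda^{\frac{2}{1+a^2}}\Big(f\,dt^2-\frac{dr^2}{f}-r^2d\theta^2\Big)-\Lambda^{-\frac{2}{1+a^2}}r^2\sin^2\theta\,d\phi^2 ,$$

where $f=1-2M/r$ and $\Lambda=1+(1+a^2)B^2r^2\sin^2\theta$. The Ernst black hole is the case $a=0$. For $\Phi=e^{-i\omega t}u$ with $u\propto e^{im\phi}$, the equation $\Box\Phi=0$ is exactly

$$\frac1{r^2}\partial_r(r^2f\,\partial_ru)+\frac{\Delta_Su}{r^2}+\Big[\frac{\omega^2}{f}-W(r\sin\theta)\Big]u=0,\tag{1}$$

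$$W(\rho)=\frac{m^2}{\rho^2}\Big[\big(1+(1+a^2)B^2\rho^2\big)^{\frac4{1+a^2}}-1\Big],$$

where $\Delta_S$ is the Laplacian on the unit sphere. The approximation of [2] replaces $W$ by $W(0)=4B^2m^2$, which is exact for $a^2=3$. We take $a^2<3$, so that $W$ grows as a power of $\rho$. Only $m^2$ enters, and we take $m\ge1$.

For Ortaggio's $D$-dimensional black hole [9] one obtains in the same way the Tangherlini wave equation with the potential

$$W=\frac{m^2}{\rho^{2}}\Big[\Big(1+\tfrac{2(D-3)}{D-2}B^2\rho^2\Big)^{\frac{2(D-2)}{D-3}}-1\Big].$$

In units $B=1$, let $\lambda$ be the lowest eigenvalue of the transverse problem

$$-\chi''-\frac{\chi'}{\rho}+\Big(\frac{m^2}{\rho^2}+W\Big)\chi=\lambda\chi,\qquad \int_0^\infty\chi^2\rho\,d\rho=1 .\tag{2}$$

The spectrum of (2) is discrete and simple. The function $\chi$ decays faster than any power, and $\chi=\chi_0\rho^m(1+O(\rho^2))$ near the axis. We write

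$$\langle G\rangle=\int G\chi^2\rho\,d\rho,\qquad T=\int\chi'^2\rho\,d\rho,\qquad \omega_c=B\sqrt\lambda .$$

Since $W\ge4m^2$, we have $\omega_c>2Bm$. For $a=0$ and $m=1$, the Melvin frequency tabulated in [5], whose $B$ is twice ours, gives $\omega_c\approx4.097B$.

A *mode* with $|\omega|<\omega_c$ is a nonzero solution of (1) with two properties:

- It decays at infinity: $\int_{r>3M}(|\nabla u|^2+(1+W)|u|^2)<\infty$.
- It is ingoing: $v=(r/M-2)^{2i\omega M}u$ is of class $H^1$ up to the horizon, as in [10].

These are the conditions on the retarded Green function, continued from $\mathrm{Im}\,\omega>0$ through the interval $(-\omega_c,\omega_c)$. The spectrum is symmetric under $\omega\to-\bar\omega$.

Put $\epsilon=BM$, $L=\ln(1/\epsilon)$, and

$$F(\nu)=\frac{\Gamma'(1-\nu)}{\Gamma(1-\nu)}+\frac1{2\nu}-\ln\nu,\qquad \mathcal L=\ln\frac1{\lambda\epsilon}-\langle\ln\rho\rangle+\frac T\lambda-2\gamma_E,$$

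where $\gamma_E$ is Euler's constant. On each interval $(n,n+1)$, $n\ge0$, the function $F$ decreases from $+\infty$ to $-\infty$. Let $\nu_n^+$ be the root of $F(\nu)=\mathcal L$ in that interval, and let $\nu_n^-=n$ for $n\ge1$.

**Theorem 1.** *Fix $m\ge1$ and $a^2<3$, and let $\epsilon$ be sufficiently small. The modes with $|\omega|<\omega_c$ and $\mathrm{Re}\,\omega\ge0$ are exactly a series $\omega_n^+$ ($n\ge0$), even under $\theta\to\pi-\theta$, and an odd series $\omega_n^-$ ($n\ge1$). All are simple, and*

$$(\omega_n^\pm)^2=\omega_c^2\Big(1-\frac{\omega_c^2M^2}{\nu^2}\Big),\qquad \nu=\nu_n^\pm+O(\epsilon^{1/3}).\tag{3}$$

*Up to factors $1+O(\epsilon^{1/(2m+7)})$, their damping rates are*

$$-\frac{\mathrm{Im}\,\omega_n^+}{B}=\frac{C_m\,\epsilon^{2m+3}}{(\nu_n^+)^3|F'(\nu_n^+)|},\qquad -\frac{\mathrm{Im}\,\omega_n^-}{B}=\frac{C_m'\,\epsilon^{2m+7}}{n^3},\tag{4}$$

*where*

$$C_m=\lambda\chi_0^2\,\frac{2^{4m+1}(m!)^6}{(2m+1)!\,((2m)!)^2},\qquad C_m'=\frac{4\lambda^2(m+1)^2}{(2m+1)^2(2m+3)}\,C_m .$$

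*All error terms are uniform in $n$.*

**Theorem 2.** *Fix $D\ge6$ and $m\ge1$. If the horizon radius $r_h$ of Ortaggio's black hole is sufficiently small compared with $1/B$, there are no modes with $|\omega|<\omega_c$.*

From now on $B=1$, so that $M=\epsilon$. We write $A_1\lesssim A_2$ if $A_1\le CL^pA_2$, with $C$ and $p$ independent of $M$, $\omega$ and $n$. We write $\tilde O$ for the corresponding error terms. Unlabelled norms are $L^2$ norms.

We begin by replacing the horizon with a boundary condition. Introduce the isotropic radius $R$ and the related variables

$$x=\frac rM-1=\cosh\xi,\qquad h=e^{-\xi}=\frac M{2R},\qquad \rho=R\sin\theta,\qquad z=R\cos\theta .$$

For $w=(1-h^2)^{1/2}u$, Eq. (1) becomes $-\Delta w+Vw=0$, with the flat Laplacian and

$$V=(1+h)^4\Big[W\big((1+h)^2\rho\big)-\frac{\omega^2}f\Big]-\frac{h^2}{R^2(1-h^2)^2}.\tag{5}$$

We cut at $R=b=KM$, that is, at $x=x_b$. The large constant $K$ will be fixed in terms of $m$ and $a$ only. Let $Y_l$, $l\ge m$, be the normalized spherical harmonics with azimuthal number $m$. For $\beta=\sum\beta_lY_l$ put $\|\beta\|_{1/2}^2=\sum l|\beta_l|^2$.

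**Lemma 1.** *For small $M$ and $|\omega|\le\omega_c$, each $\beta\in H^{1/2}$ is the boundary value $v(x_b)$ of exactly one ingoing solution in $R<b$. At $R=b$ this solution obeys $R\partial_Rw=\mathcal N(\omega)w$, where $\mathcal N$ is holomorphic in $\omega$ and*

$$\mathcal N=\mathcal N_s+O(M)\ \ \text{as a map }H^{1/2}\to L^2,\qquad \mathcal N_sY_l=l\,(1+O(K^{-1}))\,Y_l .\tag{6}$$

*Its horizon value $v_H$ satisfies*

$$\Big\|v_H-\sum\frac{\beta_lY_l}{P_l(x_b)}\Big\|\le CM\|\beta\|_{1/2},\tag{7}$$

$$\mathrm{Im}\!\int_{R=b}\!\bar w\,\partial_Rw\,dS=-4M^2\,\mathrm{Re}\,\omega\,\|v_H\|^2(1+O(M))+O\big(M^2|\mathrm{Im}\,\omega|\,\|\beta\|_{1/2}^2\big).\tag{8}$$

*Proof.* Let $\sigma=\omega M$ and $s=-2i\sigma$, so that $u=(x-1)^sv$. With $\mathcal S=\partial_x(x^2-1)\partial_x+\Delta_S$, Eq. (1) reads

$$\mathcal Sv+2s(x+1)v'+\big[s+\sigma^2(x+1)(x+3)-r^2W\big]v=0 .\tag{9}$$

The solution of $\mathcal Sv_0=0$ with boundary value $\beta$ is $v_0=\sum\beta_lY_lP_l(x)/P_l(x_b)$. The function $t=\partial_\xi\ln P_l(\cosh\xi)$ solves $t'=l(l+1)-t^2-t\coth\xi$ with $t(0)=0$. Comparison gives

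$$l\tanh(\xi/2)\le t\le l .$$

This proves the statement about $\mathcal N_s$, the static boundary map, whose eigenvalues are $t+h^2/(1-h^2)$. It also gives $\|v_0\|_{H^1}\le C\|\beta\|_{1/2}$. Away from $x=1$ this is the energy identity for $v_0$. Near $x=1$ we use $P_l'\le l(l+1)P_l/2$ and the exponential smallness in $l$ of $P_l(x)/P_l(x_b)$.

Next take $-\mathcal S$ as the Friedrichs operator with a Dirichlet condition at $x_b$. It is a positive sum of commuting radial and angular operators. For $v_1$ in its domain, $G=((x^2-1)v_1')'$ therefore satisfies $\|G\|\le\|\mathcal Sv_1\|$, and the same bound holds for $\Delta_Sv_1$. Since $v_1'=(x^2-1)^{-1}\int_1^xG$, Hardy's inequality gives

$$\|v_1\|_{H^1}+\|v_1'(x_b)\|+\|v_1(1)\|\le C\|\mathcal Sv_1\| .$$

The terms of (9) other than $\mathcal S$ have norm $O(M)$ from $H^1$ to $L^2$. A Neumann series thus yields $v=v_0+v_1$ with $\|\mathcal Sv_1\|\le CM\|\beta\|_{1/2}$. This proves (6) and (7). The solution is unique, because an $H^1$ solution of (9) that vanishes at $x_b$ belongs to the domain of $\mathcal S$.

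Finally, define

$$\mathcal J(x)=\int\big[(x^2-1)\,\mathrm{Im}(\bar vv')+\mathrm{Im}\,s\,(x+1)|v|^2\big]d\Omega .$$

Equation (9) gives

$$\mathcal J'=-\int(x+1)\big[2\,\mathrm{Re}\,s\,\mathrm{Im}(\bar vv')+\mathrm{Im}(\sigma^2)(x+3)|v|^2\big]d\Omega .$$

Hence $\mathcal J(x_b)=-4\,\mathrm{Re}\,\sigma\|v_H\|^2+O(|\mathrm{Im}\,\sigma|\,\|v\|_{H^1}^2)$. The left side of (8) equals $M(x_b-1)^{2\mathrm{Re}\,s}\mathcal J(x_b)$. ∎

We now reduce the problem to one dimension. Extend $w$ harmonically into the ball $R<b$. Let $\mathcal H$ be the space of functions on $\mathbb R^3$ proportional to $e^{im\phi}$, with $\|w\|_{\mathcal H}^2=\int|\nabla w|^2+(1+W)|w|^2$. The modes are exactly the null vectors of the form

$$Q(w,\zeta)=\int_{\mathbb R^3}\nabla w\cdot\nabla\bar\zeta+\int_{R>b}Vw\bar\zeta+b\big((\mathcal N-\mathcal N_0)w,\zeta\big)_{S^2},$$

where $\mathcal N_0Y_l=lY_l$ is the boundary map of harmonic functions. Dirichlet's principle gives the trace inequality $b\|w|_{R=b}\|_{1/2}^2\le\|\nabla w\|^2_{L^2(R<b)}$.

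Put $\kappa^2=\lambda-\omega^2$. In the disc $|\omega|<\omega_c$ we have $\mathrm{Re}\,\kappa^2>0$, and we choose $\mathrm{Re}\,\kappa>0$. With $Z=4\lambda-2W-\rho W'$, Eq. (5) gives, for $R>b$,

$$V=W-\omega^2-\frac MR(Z-4\kappa^2)+O\Big(\frac{M^2}{R^2}\big(1+W+R^{-2}\big)\Big).\tag{10}$$

Define

$$U(z)=\langle Z/R\rangle,\quad U_1(z)=\langle1/R\rangle,\quad U_0(z)=\frac{2\lambda}{|z|+d},\quad \ln d=\Big\langle\ln\frac\rho2\Big\rangle-\frac T\lambda .$$

Then $U_1=O((1+|z|)^{-1})$, and we claim that

$$U-U_0=O\big((1+|z|)^{-2}\big),\qquad\int(U-U_0)\,dz=0 .\tag{11}$$

To see this, let a dot denote $d/d\ln\rho$. Equation (2) is $\ddot\chi=G\chi$ with $G=m^2+\rho^2(W-\lambda)$. Consequently $(\dot\chi^2-G\chi^2)^{\textstyle\cdot}=\rho^2(Z-2\lambda)\chi^2$. Integration with the weights $1$ and $\ln\rho$ gives

$$\langle Z\rangle=2\lambda,\qquad \langle Z\ln\rho\rangle=2\lambda\langle\ln\rho\rangle-2T .$$

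Both parts of (11) follow, since $\int_0^zU=\langle Z\,\mathrm{arsinh}(z/\rho)\rangle$.

For a function $\psi(z)$ write

$$\hat\psi=\frac{\psi(z)\chi(\rho)e^{im\phi}}{\sqrt{2\pi}},\qquad N(\psi)^2=\int_{-1}^1|\psi'|^2dz+\int\frac{|\psi|^2\,dz}{(1+|z|)^2},$$

and decompose $w=\hat\psi+w_\perp$, with $w_\perp$ orthogonal to $\chi$ at each $z$.

**Lemma 2.** *The modes correspond to the null vectors $\psi\in H^1(\mathbb R)$ of $\mathcal T_1$, where*

$$\mathcal T_t=-\partial_z^2+\kappa^2-MU_0+tP,\qquad P=-M(U-U_0)+4M\kappa^2U_1+P_2 .$$

*The form $P_2$ is holomorphic in $\omega$, preserves parity, and obeys $|P_2(\psi,\zeta)|\le CM^2N(\psi)N(\zeta)$. For a mode,*

$$\|w_\perp\|_{\mathcal H}\le CMN(\psi).\tag{12}$$

*For $0\le t\le1$, the operator $\mathcal T_t$ is Fredholm of index zero. If it has a null vector $\psi\ne0$, then*

$$|\kappa|\le CML,\qquad|\kappa|^2\|\psi\|\le CMN(\psi).\tag{13}$$

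*Proof.* Let $Q_0$ be the form of $-\Delta+W-\omega^2$ on $\mathbb R^3$, and let $Q_1=Q-Q_0$. Because $\chi=O(\rho)$ near the axis,

$$\|(1+W)\hat\psi/R\|+\|\hat\psi/R^2\|\le CN(\psi),\qquad\|\nabla\hat\psi\|_{L^2(R<b)}\le Cb^{3/2}N(\psi).$$

Combine these bounds with (6), (10), the trace inequality and Hardy's inequality $\|\zeta/R\|\le2\|\nabla\zeta\|$. This gives

$$\begin{aligned}
|Q_1(w,\zeta)|&\le(CK^{-1}+C_KM)\|w\|_{\mathcal H}\|\zeta\|_{\mathcal H},\\
|Q_1(\hat\psi,\zeta)|+|Q_1(\zeta,\hat\psi)|&\le C_KMN(\psi)\|\zeta\|_{\mathcal H},\\
Q_1(\hat\psi,\hat\zeta)&=-M\!\int(U-4\kappa^2U_1)\psi\bar\zeta\,dz+O\big(M^2N(\psi)N(\zeta)\big),
\end{aligned}\tag{14}$$

where $C$ does not depend on $K$.

The form $Q_0$ is block diagonal. The gap above $\lambda$ in (2) gives $\mathrm{Re}\,Q_0(w_\perp,w_\perp)\ge c\|w_\perp\|_{\mathcal H}^2$. For large $K$ and small $M$ the same holds for $Q$, so we can solve for $w_\perp$. This yields (12), and the Schur complement is $\mathcal T_1$. Adding the compact form $C\int\psi\bar\zeta/(1+|z|)$ makes $\mathcal T_t$ coercive on $H^1$, which proves the Fredholm property.

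Pair $\mathcal T_t\psi=0$ with $\psi$. Since $\mathrm{Re}\,\kappa^2>0$,

$$\|\psi'\|^2+|\kappa|^2\|\psi\|^2\le CM\int\frac{|\psi|^2\,dz}{1+|z|} .$$

The integral is at most $\|\psi\|N(\psi)$. Splitting it at $|z|=1/M$ shows that it is also at most $C(L\|\psi\|\|\psi'\|+M\|\psi\|^2)$. These two bounds give (13). ∎

It is convenient to pass to Coulomb units,

$$\alpha=\lambda M,\quad y=\alpha z,\quad k=\kappa/\alpha=1/\nu,\quad\delta=\alpha d,\quad Y=|y|+\delta .$$

This $\nu$ is the one in (3). By (13) we need only consider the region $\Sigma$ where $|\arg\nu|\le\pi/4$ and $|\nu|\ge c/L$, with $c$ small. The equation $\mathcal T_t\psi=0$ becomes

$$(H_0+k^2)\psi=g,\qquad H_0=-\partial_y^2-2/Y .$$

We treat each parity separately on $y\ge0$. With $y_1=L^{-2}$ we use the norm

$$\|\psi\|_X^2=\int_0^{y_1}|\psi'|^2dy+\int_0^\infty\frac{|\psi|^2\,dy}{(1+y)^2}$$

and its dual norm $\|\cdot\|_*$. For null vectors of $\mathcal T_t$ we have

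$$\|g\|_*\lesssim M^{1/2}\|\psi\|_X\ \ (\text{even}),\qquad\|g\|_*\lesssim M\|\psi\|_X\ \ (\text{odd}).\tag{15}$$

Indeed, $N(\zeta)\lesssim\|\zeta\|_X$ in general, and $N(\zeta)\lesssim\alpha^{1/2}\|\zeta\|_X$ for odd $\zeta$ by Hardy's inequality. The change of units divides all forms by $\alpha$. By (13), the last two terms of $P$ contribute $O(MN(\psi)N(\zeta))$. The first term contributes $O(N(\psi)N(\zeta))$, which suffices in the odd case. In the even case (11) allows us to subtract the value at the origin, and the contribution is at most

$$C\int_0^\infty\frac{\alpha\,|\psi\bar\zeta(y)-\psi\bar\zeta(0)|}{(\alpha+y)^2}\,dy\lesssim\alpha^{1/2}\|\psi\|_X\|\zeta\|_X .$$

Here we used $|\psi\bar\zeta(y)-\psi\bar\zeta(0)|\lesssim y^{1/2}\|\psi\|_X\|\zeta\|_X$ for $y\le y_1$.

The next estimate does not degenerate as $k\to0$. It is the source of the uniformity in $n$.

**Lemma 3.** *Let $\nu\in\Sigma$. Suppose that $\psi\in H^1(0,\infty)$ and a number $c_\psi$ satisfy*

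$$\int_0^\infty\Big[\psi'\bar\zeta'+\Big(k^2-\frac2Y\Big)\psi\bar\zeta\Big]dy=(g,\zeta)-c_\psi\bar\zeta(0)\tag{16}$$

*for all $\zeta\in H^1(0,\infty)$. Then $\|\psi\|_X\lesssim\mathcal D:=|\psi(0)|+|c_\psi|+\|g\|_*$.*

*Proof.* By the Riesz theorem, $(g,\zeta)=\int g_0\bar\zeta+\int g_1\bar\zeta'$, with $g_1$ supported in $[0,y_1]$ and $\|(1+y)g_0\|^2+\|g_1\|^2=\|g\|_*^2$. The function $\pi_\psi=\psi'-g_1$ obeys

$$\pi_\psi'=(k^2-2/Y)\psi-g_0,\qquad \pi_\psi(0)=c_\psi .$$

Since $y_1\int_0^{y_1}|k^2-2/Y|\,dy=O(1/L)$, iteration gives $|\psi|+|\pi_\psi|\lesssim\mathcal D$ on $[0,y_1]$.

The remaining norms are taken over $y>y_1$, where $g_1=0$. Multiply the equation by $\bar\psi$, and separately by $\bar\psi/Y$, and integrate. Using $\mathrm{Re}\,k^2\ge0$ and $|k|\le CL$, we obtain

$$|k|^2\|\psi\|^2\lesssim(\|\psi\|+\mathcal D)\|\psi/Y\|+\mathcal D^2,\qquad\|Y^{-1/2}\psi'\|\lesssim\|\psi/Y\|+\mathcal D .$$

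The first bound implies $|k|^2\|\psi\|\lesssim\|\psi/Y\|+\mathcal D$.

Now put $\tau=\mathrm{Im}\,k^2$ and

$$E=|\psi'|^2+\Big(\frac2Y-\mathrm{Re}\,k^2\Big)|\psi|^2-2\tau(y-y_1)\,\mathrm{Im}(\bar\psi\psi').$$

Differentiation gives

$$E'=-\frac{2|\psi|^2}{Y^2}-2\tau^2(y-y_1)|\psi|^2-2\,\mathrm{Re}(\bar\psi'g_0)+2\tau(y-y_1)\,\mathrm{Im}(\bar\psi g_0).$$

As $\psi\in H^1$, $E$ tends to zero along some sequence $y\to\infty$. Therefore

$$2\|\psi/Y\|^2\le E(y_1)+2\|Yg_0\|\big(\|\psi'/Y\|+|\tau|\,\|\psi\|\big)\lesssim\mathcal D^2+\mathcal D\|\psi/Y\| .\qquad∎$$

**Lemma 4.** *Fix a parity and let $\nu\in\Sigma$. If $\varDelta=\min(1,\inf_n|\nu-\nu_n^\pm|)\ge M^{1/3}$, then*

$$\|(H_0+k^2)^{-1}g\|_X\lesssim\varDelta^{-1}\|g\|_* .\tag{17}$$

*Each disc $|\nu-\nu_n^\pm|<M^{1/3}$ corresponds to exactly one eigenvalue $-k^2$ of $H_0$ with that parity, and it is simple. Up to factors $1+\tilde O(M^{1/3})$, its real eigenfunction $\psi_*$, normalized on $\mathbb R$, has*

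$$\psi_*(0)^2=\frac1{2(\nu_n^+)^3|F'(\nu_n^+)|}\ \ (\text{even}),\qquad\psi_*'(0)^2=\frac2{n^3}\ \ (\text{odd}).\tag{18}$$

*Proof.* The decaying solution $J$ of $(H_0+k^2)J=0$ on $y\geq 0$ is a multiple of the Whittaker function $\mathsf W_{\nu,1/2}(2kY)$. Its standard logarithmic expansion gives

$$J=c_1S_1+c_2S_2,\qquad c_1=\frac{\sin\pi\nu}\pi,\qquad c_2=-2c_1\big(F(\nu)+\ln2+2\gamma_E\big).$$

Here $S_1=1-2Y\ln Y+2Y+\dots$ and $S_2=Y+\dots$ are the Frobenius solutions, which are entire in $k^2$. Evaluate at $Y=\delta$ and note that $\mathcal L=-\ln2\delta-2\gamma_E$. Up to errors $\tilde O(M)(|c_1|+|c_2|)$,

$$J(0)=c_1,\qquad J'(0)=-2c_1(F-\mathcal L).\tag{19}$$

For $\mathrm{Re}\,\nu$ bounded away from zero, the reflection formula and Stirling's formula give $F=\pi\cot\pi\nu+O(1)$. So $F$ is bounded in the sector outside discs of a small fixed radius around $0,1,2,\dots$. In the discs around $n\ge1$, $(1/F)'$ is uniformly close to $1$. In the part of the sector near $0$ it is close to $2$. Consequently

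$$\frac{|F-\mathcal L|}{1+|F|}\gtrsim\varDelta\ \ (\text{even}),\qquad\frac1{1+|F|}\gtrsim\varDelta\ \ (\text{odd}).$$

By (19), $|J'(0)|$ in the even case, and $|J(0)|$ in the odd case, is therefore $\gtrsim\varDelta\,(|J(0)|+|J'(0)|)$. Rouché's theorem gives exactly one zero of the relevant function in each disc. These zeros are the eigenvalues of the self-adjoint operator $H_0$.

An even solution of $(H_0+k^2)\psi=g$ satisfies (16) with $c_\psi=0$. An odd one satisfies (16) with $\psi(0)=0$ and some $c_\psi$, once $g$ is extended to all test functions with the same norm. Taking $\bar\zeta=J$ gives

$$c_\psi J(0)-\psi(0)J'(0)=(g,\bar J).$$

Lemma 3 applied to $J$ gives $\|J\|_X\lesssim|J(0)|+|J'(0)|$. Hence $|\psi(0)|+|c_\psi|\lesssim\|g\|_*/\varDelta$, and Lemma 3 applied to $\psi$ proves (17).

For real $k$, the function $\mu=J'(0)/J(0)$ obeys

$$\frac{d\mu}{dk^2}=-\frac{\int_0^\infty J^2}{J(0)^2},\qquad\frac{d(1/\mu)}{dk^2}=\frac{\int_0^\infty J^2}{J'(0)^2} .$$

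On $|\nu-\nu_n^\pm|\le L^{-2}$, Eq. (19) determines $\mu$ (even case) or $1/\mu$ (odd case) up to $\tilde O(M)$. Cauchy's estimate lets us differentiate these approximations. With $d\nu/dk^2=-\nu^3/2$ we obtain (18). ∎

*Proof of Theorem 1.* By (15) and (17), $\mathcal T_t$ has no null vector with $\varDelta\ge M^{1/3}$, for any $t\in[0,1]$. It is therefore invertible on the boundary of each disc of Lemma 4.

We use the operator Rouché theorem [11]: if a norm-continuous family of holomorphic Fredholm operator functions stays invertible on the boundary of a disc, the total multiplicity of its characteristic values inside is constant. At $t=0$ this multiplicity is one. So each disc contains exactly one simple mode, and there are no others. This proves (3).

The damping rates are far smaller than the error in (3). We obtain them from the flux through the horizon, which requires the shape of the mode.

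Let $\eta$ be the part of $\psi$ orthogonal to $\psi_*$. It is the reduced resolvent of $H_0$ applied to $g$. Write this as a Cauchy integral of the resolvent over $|\nu-\nu_n^\pm|=L^{-2}$. Then (17) gives $\|\eta\|_X\lesssim\|g\|_*$. By (15), $\psi\ne\eta$, so we may normalize $\psi=\psi_*+\eta$.

Let $k_1=1/(\nu_n^\pm+iL^{-2})$. The rest of the spectrum is far from this circle, so the spectral theorem gives

$$\|\eta\|^2\le C\|(H_0+k_1^2)^{-1}g\|^2=C\,\frac{|\mathrm{Im}(g,(H_0+k_1^2)^{-1}g)|}{|\mathrm{Im}\,k_1^2|}\lesssim(\nu_n^\pm)^3\|g\|_*^2\lesssim M .$$

The last step uses (15) and $\|\psi_*\|_X\lesssim|\psi_*(0)|+|\psi_*'(0)|\lesssim(\nu_n^\pm)^{-3/2}$.

Return to the variable $z$ and multiply $\psi$ by $\alpha^{1/2}$. Set

$$j=0,\quad A=\alpha^{1/2}\psi_*(0)\ \ (\text{even}),\qquad j=1,\quad A=\alpha^{3/2}\psi_*'(0)\ \ (\text{odd}),$$

choosing the sign so that $A>0$. The bounds on $N$ stated after (15) give $N(\psi)\lesssim A$ in the even case and $N(\psi)\lesssim M^{-1/2}A$ in the odd case. In both cases $N(\alpha^{1/2}\eta)\lesssim M^{1/2}A$. Together with (12), this yields $\|w/R\|\le C$ and

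$$\|w\|=1+\tilde O(M^{1/2}),\qquad\big\|w-A\,\widehat{z^j}\,\big\|_{H^1(R<1)}\lesssim M^{1/2}A .\tag{20}$$

We must carry (20) inward to the horizon. The lowest multipole present is $l=m+j$. Let

$$\vartheta_\gamma=\vartheta(R)\max(R,b)^{-\gamma},$$

where the cutoff $\vartheta$ equals $1$ for $R<R_1/2$ and vanishes for $R>R_1$. We use

$$\mathrm{Re}\int\nabla w\cdot\nabla(\vartheta_\gamma^2\bar w)=\|\nabla(\vartheta_\gamma w)\|^2-\|w\nabla\vartheta_\gamma\|^2,$$

and Hardy's inequality $\|\nabla\zeta\|\ge(l+\frac12)\|\zeta/R\|$ for functions with multipoles $\ge l$.

Take $\gamma=l+\frac14$ in $Q(w,\vartheta_\gamma^2w)=0$. The potential and boundary terms are at most $(CK^{-1}+CR_1^2+C_KM)\|\nabla(\vartheta_\gamma w)\|^2$. They can be absorbed if $K$ is large and $R_1$ is small. The cutoff terms are $O(A^2)$ by (20). Thus $\|\nabla(\vartheta_\gamma w)\|\le CA$, and so

$$\|w(R)\|_{L^2(S^2)}\le CAR^{l-1/4}\ \ (b\le R\le R_1/2),\qquad\|\beta\|_{1/2}\le CAM^{l-1/4}.\tag{21}$$

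Repeat the argument with the test function $\vartheta_{l+1}^2w_>$, where $w_>$ contains the multipoles $\ge l+2$. The multipoles are coupled only by the first term of (5), which is bounded for $R<1$, and by $\mathcal N-\mathcal N_s$. By the preceding estimates these contribute at most $CA\|\nabla(\vartheta_{l+1}w_>)\|$. Hence $\|\beta_>\|_{1/2}\le CAM^{l+1/2}$, and (7) gives

$$v_H=\frac{u_l(x_b)}{P_l(x_b)}\,Y_l+O(AM^{l+1/2}),\tag{22}$$

where $u_l$ is the coefficient of $Y_l$ in $u$.

By (1) and (21),

$$((x^2-1)u_l')'-l(l+1)u_l=O(Ar^{l+7/4}).$$

By (6) and (21), the Wronskian $(x^2-1)(u_l'P_l-u_lP_l')$ is $O(AM^{l+3/4})$ at $x_b$. Also $P_l(x)=p_l(R/M)^l(1+O(M/R))$, with $p_l=(2l)!/(2^l\,(l!)^2)$. Two integrations give

$$\frac{u_l(x)}{P_l(x)}=\frac{u_l(x_b)}{P_l(x_b)}+O\big(AM^l(M^{3/4}+R^{7/4})\big).\tag{23}$$

Evaluate (23) at $R=M^{1/(2l+5)}$. By (20) and the trace inequality, on this sphere

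$$u=\frac{A\chi_0}{\sqrt{2\pi}}R^l\sin^m\theta\cos^j\theta\,e^{im\phi}+\tilde O\big(AR^{l+2}+AM^{1/2}R^{-1/2}\big)$$

in $L^2(S^2)$. Combining this with (22) and (23), we find

$$\|v_H\|^2=A^2\chi_0^2\,\frac{I_l}{p_l^2}\,M^{2l}\big(1+O(M^{1/(2l+5)})\big).\tag{24}$$

The angular integrals are

$$I_m=\int_0^\pi\sin^{2m+1}\theta\,d\theta=\frac{2^{2m+1}(m!)^2}{(2m+1)!},\qquad I_{m+1}=\frac{I_m}{2m+3}.$$

Finally, the imaginary part of $Q(w,w)=0$ is

$$\mathrm{Im}(\omega^2)\int_{R>b}\frac{(1+h)^4}f|w|^2=\mathrm{Im}\int_{R=b}\bar w\,\partial_Rw\,dS .$$

The integral on the left is $1+\tilde O(M^{1/2})$, by (20) and $\|w/R\|\le C$. The last term of (8) is negligible by (21). Therefore

$$\mathrm{Im}\,\omega=-2M^2\|v_H\|^2\big(1+\tilde O(M^{1/2})\big).$$

Substitution of (24) and (18), with $p_{m+1}=p_m(2m+1)/(m+1)$, gives (4). ∎

*Proof of Theorem 2.* Let $q=D-3$, and put

$$x=2(r/r_h)^q-1=\cosh\xi,\qquad h=e^{-\xi}=\tfrac14(r_h/R)^q,\qquad b=Kr_h .$$

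The ingoing substitution is $u=(x-1)^{-i\omega r_h/q}v$. It gives an equation of the form (9), with $\Delta_S/q^2$ in place of $\Delta_S$ and lower-order coefficients $O(r_h)$. The static solutions are $P_{l/q}(x)$. The proof of (6) did not use that the degree is an integer, so (6) holds with $r_h$ in place of $M$.

The function $w=(1-h^2)^{1/2}u$ again obeys a flat Schrödinger equation, now on $\mathbb R^2\times\mathbb R^q$. Its potential is

$$V=(1+h)^{4/q}\Big[W\big((1+h)^{2/q}\rho\big)-\frac{\omega^2}f\Big]-\frac{q^2h^2}{R^2(1-h^2)^2}=W-\omega^2+O\Big(h(1+W)+\frac{h^2}{R^2}\Big).$$

Define $Q$ as before, with the boundary term multiplied by $b^q$ instead of $b$. For $q\ge3$, Hardy's inequality in $z\in\mathbb R^q$ gives

$$\|(1+W)\hat\psi/R\|+\|\hat\psi/R^2\|\le C\|\nabla\psi\|,\qquad\|\nabla\hat\psi\|_{L^2(R<b)}\le Cb^2\|\nabla\psi\| .$$

Moreover $h\le r_h^2/R^2$. Thus (14) holds with $r_h$ in place of $M$, with $\|\nabla\psi\|$ in place of $N(\psi)$, and without the Coulomb term. Since $\mathrm{Re}\,\kappa^2>0$,

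$$\mathrm{Re}\,Q(w,w)\ge(1-Cr_h^2)\|\nabla\psi\|^2+c\|w_\perp\|_{\mathcal H}^2-Cr_h\|\nabla\psi\|\|w_\perp\|_{\mathcal H}.$$

For small $r_h$ this is positive unless $w=0$. ∎

As $\epsilon\to0$ one has $\nu_0^+\sim1/(2L)$ and $\nu_n^+-n\sim1/L$ for $n\geq1$. The leading behaviour of (3) and (4) is collected in Table I. Corrections to the table are only logarithmically small, so quantitative comparisons should use (3) and (4) themselves.

**Table I.** Modes below $\omega_c$ for $D=4$, with $\epsilon=BM\to0$ and $L=\ln(1/\epsilon)$.

| Mode | $1-\mathrm{Re}\,\omega/\omega_c$ | $-\mathrm{Im}\,\omega/B$ |
|---|---|---|
| even, $n=0$ | $2\lambda\epsilon^2L^2$ | $4C_m\epsilon^{2m+3}L$ |
| even, $n\ge1$ | $\lambda\epsilon^2/(2n^2)$ | $C_m\epsilon^{2m+3}/(n^3L^2)$ |
| odd, $n\ge1$ | $\lambda\epsilon^2/(2n^2)$ | $C_m'\epsilon^{2m+7}/n^3$ |

The box picture of [5] gives $-\mathrm{Im}\,\omega/B\sim\epsilon^{2m+2}$ for the fundamental mode. The true rate is smaller by a factor of order $\epsilon L$. The reason is that the mode has width $1/B$ but length of order $1/(B\epsilon L)$, so only a small part of it is near the black hole. The data of [5] already point this way. Between their two weakest fields, which differ by a factor of two, $M|\mathrm{Im}\,\omega|$ rises from $1.2\times10^{-8}$ to $6.7\times10^{-7}$. The ratio, about $56$, is nearer to $2^6$ than to the fitted $2^5$.

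The effective mass model has quasibound states just below $2Bm$ [4]. Theorem 1 shows that the exact geometry has no modes there when $BM$ is small. The mass that governs the long-lived modes is $\omega_c$, and it acts only along the axis. The dilaton coupling drops out at order $B^2$, but it enters these modes at leading order through $\lambda$ and $\chi_0$.

**Conclusion**

We have found the complete scalar spectrum of the exact Ernst black hole, and of its dilatonic generalization with $a^2<3$, in the disc $|\omega|<\omega_c$ for small $BM$ and fixed $m\ne0$. It consists of two hydrogen-like series whose damping rates are given by (4). Their quality factors grow as $n^3$, so there is no gap between the spectrum and the real axis even at fixed $m$. For $D\ge6$ the attraction along the field is too weak to bind a wave, and the series disappear.

We have not treated $D=5$, fields with $BM$ of order one, or frequencies above $\omega_c$, where waves can escape along the axis. In particular, our results do not contradict the use of the frequencies of [2] for the early ringdown.
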